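\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\St}{\mathscr{S}}
\newcommand{\Lip}{\mathsf{L}}
\newcommand{\CDN}{\mathsf{D}}
\newcommand{\mk}{\mathsf{mk}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\bn}{\mathsf{bn}}
\newcommand{\Haus}{\mathsf{Haus}}
\newcommand{\sa}[1]{\mathfrak{sa}(#1)}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\Lball}[1]{\mathfrak{L}_r(#1)}
\newcommand{\Dball}[1]{\mathscr{D}(#1)}
\newcommand{\modprop}{\mathsf{\Lambda}^{\mathsf{mod}}_{\mathcal{B}}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
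\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Distance Zero for the Modular Propinquity]{Distance Zero for the Modular Gromov-Hausdorff Propinquity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The modular Gromov-Hausdorff propinquity compares Hilbert modules over quantum compact metric spaces. We give a short, self-contained proof of Latr\'emoli\`ere's theorem that it vanishes exactly on pairs of fully quantum isometric modules. We show that a short modular trek yields a correspondence, in the sense of classical metric geometry, which nearly preserves three scalar functions. A single passage to the limit then provides the isomorphism of the C*-algebras, the isomorphism of the modules, and their inverses. The same proof applies to the dual modular propinquity.
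\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The work of Connes \cite{Connes} and Rieffel \cite{Rieffel98,Rieffel04} made it possible to regard a C*-algebra with a suitable seminorm as a compact metric space, and to ask when two such spaces are close. For any proposed distance, one must first decide what distance zero means. Latr\'emoli\`ere's propinquity \cite{LatQuantum,LatDual} vanishes only between *-isomorphic algebras. In \cite{LatModular}, he extended it to metrized quantum vector bundles, which are Hilbert modules carrying a norm modelled on that of a connection. The main theorem of that paper \cite[Theorem 6.11]{LatModular} states that two bundles are at distance zero if and only if some isomorphism between them preserves all their algebraic and metric data.

The original proof rests on target sets, which are set-valued approximate morphisms. Nine propositions establish their compactness, their diameter, and their behavior under sums, products, module actions and inner products. The theorem then follows from nine claims. These involve a diagonal extraction in a hyperspace, a second extraction for the inverse, and an appeal to the proof of \cite[Theorem 5.13]{LatQuantum} for the base algebras. A later proof, for the weaker dual modular propinquity \cite{LatDualModular}, dispenses with treks and with one of the Leibniz inequalities but keeps the same scheme. Target sets remain the method in the recent work \cite{LatProper}, and we know of no proof of the modular theorem which avoids them.

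We propose to replace this apparatus with the three scalar functions:
\begin{equation*}
\varphi(a),\qquad \varphi(ab),\qquad \varphi(\inner{\omega}{\eta}),
\end{equation*}
where $\varphi$ is a state, while $a,b$ and $\omega,\eta$ range over compact balls of the algebra and of the module. A short bridge pairs the states and the elements on its two sides so that these numbers nearly agree. The errors add along a trek, and compactness removes them in the limit. We never need to know that an approximate pairing respects sums or the module action. These properties follow by linear algebra once the pairing is exact.

Several ingredients come from earlier work. Correspondences and their distortion are classical \cite[Section 7.3]{BBI}, and Hanson \cite{Hanson} developed them for general metric structures. Treating elements of a C*-algebra as functions on states goes back to Kadison \cite{Kadison}, and underlies Rieffel's treatment of distance zero \cite{Rieffel04}. The closest precedent for our handling of the base algebras is Li's proof that his C*-algebraic distance is a metric \cite[Section 3]{Li}. From it we take the truncated Lipschitz balls, the rescaling into these balls, and the idea of checking multiplicativity on them. The two identities which we use to cross a bridge are Latr\'emoli\`ere's \cite{LatQuantum}. Recovering a module map from inner products is the usual uniqueness argument for Kolmogorov decompositions; see \cite{Murphy}. Our contribution is to carry the states along the entire trek, together with the elements, and to show that this reduces the theorem to one estimate.

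The next two sections recall the definitions. The proof consists of Proposition (\ref{trek-prop}), Lemma (\ref{limit-lemma}) and Proposition (\ref{exact-prop}), with the standard Lemma (\ref{ball-lemma}). It uses elementary facts on C*-algebras and Hilbert modules, the Arzel\`a-Ascoli theorem and an ultrafilter, and no result about any quantum Gromov-Hausdorff distance. The last section, which is not needed for the main theorem, treats the dual modular propinquity.

\section{Metrized Quantum Vector Bundles}

\begin{notation}
For a unital C*-algebra $\A$, we write $\sa{\A}$ for its self-adjoint part and $\St(\A)$ for its state space, with the weak* topology. The real and imaginary parts of $c\in\A$ are $\Re c$ and $\Im c$. We have $\|c\|=\sup_{\varphi\in\St(\A)}|\varphi(c)|$ when $c$ is self-adjoint, and therefore, for every $c\in\A$:
\begin{equation}\label{radius-eq}
\tfrac12\|c\|\leq\sup_{\varphi\in\St(\A)}|\varphi(c)|\leq\|c\|.
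\end{equation}
\end{notation}

\begin{convention}
We fix functions $F$, $G$ and $H$ from $[0,\infty)^4$, $[0,\infty)^3$ and $[0,\infty)^2$, respectively, to $[0,\infty)$, nondecreasing in each variable. Every admissible triple of \cite{LatModular} is of this form. A seminorm takes the value $\infty$ outside its domain. If $\Lip$ is a seminorm on $\sa{\A}$ and $c\in\A$, we set $\widetilde{\Lip}(c)=\max\{\Lip(\Re c),\Lip(\Im c)\}$.
\end{convention}

\begin{definition}[\cite{Rieffel98,LatQuantum,LatModular}]\label{qcms-def}
A \emph{quantum compact metric space} $(\A,\Lip)$ consists of a unital C*-algebra $\A$ and a seminorm $\Lip$ on a dense subspace $\dom(\Lip)$ of $\sa{\A}$, subject to these conditions:
\begin{enumerate}
\item the kernel of $\Lip$ is $\R1$, and $\{a\in\sa{\A}:\Lip(a)\leq1\}$ is norm closed,
\item the topology of $\St(\A)$ is induced by the metric:
\begin{equation*}
\mk(\varphi,\psi)=\sup\{|\varphi(a)-\psi(a)|:a\in\sa{\A},\ \Lip(a)\leq1\},
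\end{equation*}
\item $\widetilde{\Lip}(ab)\leq F(\|a\|,\|b\|,\Lip(a),\Lip(b))$ for all $a,b\in\dom(\Lip)$.
\end{enumerate}
\end{definition}

Here $\Re(ab)$ and $\Im(ab)$ are the Jordan and Lie products of $a$ and $b$. Whenever $\widetilde{\Lip}(c)<\infty$, the definition of $\mk$ gives:
\begin{equation}\label{mk-eq}
|\varphi(c)-\psi(c)|\leq2\,\widetilde{\Lip}(c)\,\mk(\varphi,\psi).
\end{equation}

Our Hilbert modules are left modules, so $\inner{c\omega}{d\eta}=c\inner{\omega}{\eta}d^\ast$ and $\|\omega\|^2=\|\inner{\omega}{\omega}\|$.

\begin{definition}[{\cite[Definition 3.8]{LatModular}}]\label{bundle-def}
A \emph{metrized quantum vector bundle} $\Omega=(\M,\inner{\cdot}{\cdot},\CDN,\A,\Lip)$, or \emph{bundle} for short, consists of a quantum compact metric space $(\A,\Lip)$, a Hilbert $\A$-module $\M$, and a norm $\CDN$ on a dense complex subspace $\dom(\CDN)$ of $\M$, subject to these conditions:
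\begin{enumerate}
\item $\|\cdot\|\leq\CDN$,
\item the ball $\Dball{\Omega}=\{\omega\in\M:\CDN(\omega)\leq1\}$ is norm compact,
\item $\CDN(a\omega)\leq G(\|a\|,\Lip(a),\CDN(\omega))$ for all $a\in\dom(\Lip)$ and $\omega\in\dom(\CDN)$,
\item $\widetilde{\Lip}(\inner{\omega}{\eta})\leq H(\CDN(\omega),\CDN(\eta))$ for all $\omega,\eta\in\dom(\CDN)$.
\end{enumerate}
\end{definition}

\begin{notation}
For such a bundle, $\diam(\Omega)$ is the diameter of the compact metric space $(\St(\A),\mk)$. For $r\geq1$ and $\omega,\eta\in\M$, we set:
\begin{align*}
\Lball{\Omega}&=\{a\in\sa{\A}:\Lip(a)\leq1,\ \|a\|\leq r\},\\
\kk(\omega,\eta)&=\sup\{\|\inner{\omega-\eta}{\xi}\|:\xi\in\Dball{\Omega}\}.
\end{align*}
\end{notation}

\begin{lemma}[see \cite{Rieffel98,Li}]\label{ball-lemma}
For every $r\geq1$, the set $\Lball{\Omega}$ is norm compact. If also $r\geq\diam(\Omega)$, then:
\begin{equation*}
\{a\in\sa{\A}:\Lip(a)\leq1\}=\Lball{\Omega}+\R1,
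\end{equation*}
and the complex span of $\Lball{\Omega}$ is dense in $\A$.
\end{lemma}

\begin{proof}
Evaluation on states maps the closed set $\Lball{\Omega}$ isometrically onto a bounded set of $1$-Lipschitz functions on $(\St(\A),\mk)$, so the Arzel\`a-Ascoli theorem applies. If $\Lip(a)\leq1$ and $\varphi$ is a state, then $\|a-\varphi(a)1\|=\sup_\psi|\psi(a)-\varphi(a)|\leq\diam(\Omega)$, which gives the equality. As $1\in\Lball{\Omega}$, the span of $\Lball{\Omega}$ then contains $\dom(\Lip)$.
\end{proof}

\begin{hypothesis}\label{hyp}
Let $\Omega=(\M,\inner{\cdot}{\cdot},\CDN,\A,\Lip)$ and $\Omega'=(\M',\inner{\cdot}{\cdot},\CDN',\A',\Lip')$ be two bundles. The metrics attached to $\Omega'$ are written $\mk'$ and $\kk'$.
\end{hypothesis}

\begin{definition}[\cite{LatModular}]\label{isometry-def}
Assume Hypothesis (\ref{hyp}). A \emph{full quantum isometry} from $\Omega$ to $\Omega'$ is a *-isomorphism $\theta:\A\to\A'$ together with a continuous linear bijection $\Theta:\M\to\M'$ such that $\Lip'\circ\theta=\Lip$ on $\sa{\A}$, $\CDN'\circ\Theta=\CDN$ on $\M$, and for all $c\in\A$ and $\omega,\eta\in\M$:
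\begin{equation}\label{morphism-eq}
\Theta(c\omega)=\theta(c)\Theta(\omega),\qquad\inner{\Theta(\omega)}{\Theta(\eta)}=\theta(\inner{\omega}{\eta}).
\end{equation}
\end{definition}

\section{Modular Bridges and the Modular Propinquity}

\begin{definition}[{\cite[Section 4]{LatModular}}]\label{bridge-def}
Assume Hypothesis (\ref{hyp}). A \emph{modular bridge} $\gamma=(\D,x,\pi,\pi',(\omega_j)_{j\in J},(\omega'_j)_{j\in J})$ from $\Omega$ to $\Omega'$ consists of:
\begin{enumerate}
\item a unital C*-algebra $\D$ with unital *-monomorphisms $\pi:\A\to\D$ and $\pi':\A'\to\D$,
\item an element $x\in\D$ of norm $1$ for which the following set is not empty:
\begin{equation*}
\St_1=\{\psi\in\St(\D):\psi((1-x)^\ast(1-x))=\psi((1-x)(1-x)^\ast)=0\},
\end{equation*}
\item families $(\omega_j)_{j\in J}$ in $\Dball{\Omega}$ and $(\omega'_j)_{j\in J}$ in $\Dball{\Omega'}$, with $J\neq\emptyset$.
\end{enumerate}
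Its \emph{bridge seminorm} on $\A\oplus\A'$ is $\bn(c,c')=\|\pi(c)x-x\pi'(c')\|$.
\end{definition}

Note that $\bn(c,c')\leq\|c\|+\|c'\|$. Below, $\Haus_d$ denotes the Hausdorff distance for a metric $d$.

\begin{definition}[{\cite[Section 4]{LatModular}}]\label{length-def}
The \emph{height} $\varsigma$, the \emph{basic reach} $\varrho_\flat$, the \emph{modular reach} $\varrho^\sharp$ and the \emph{imprint} $\varpi$ of $\gamma$ are:
\begin{align*}
\varsigma&=\max\left\{\Haus_{\mk}(\St(\A),\St_1\circ\pi),\ \Haus_{\mk'}(\St(\A'),\St_1\circ\pi')\right\},\\
\varrho_\flat&=\max\Big\{\sup_{\Lip(a)\leq1}\ \inf_{\Lip'(a')\leq1}\bn(a,a'),\ \sup_{\Lip'(a')\leq1}\ \inf_{\Lip(a)\leq1}\bn(a,a')\Big\},\\
\varrho^\sharp&=\sup_{j,l\in J}\bn\left(\inner{\omega_j}{\omega_l},\inner{\omega'_j}{\omega'_l}\right),\\
\varpi&=\max\left\{\Haus_{\kk}(\Dball{\Omega},\{\omega_j:j\in J\}),\ \Haus_{\kk'}(\Dball{\Omega'},\{\omega'_j:j\in J\})\right\}.
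\end{align*}
The \emph{length} of $\gamma$ is $\lambda(\gamma)=\max\{\varsigma,\varrho_\flat,\varrho^\sharp+\varpi\}$.
\end{definition}

The formula for $\varrho^\sharp$ is that of \cite{LatModular}, with the deck seminorm written out.

\begin{definition}[{\cite[Section 5]{LatModular}}]\label{propinquity-def}
A \emph{modular trek} is a finite sequence of modular bridges, each starting where the previous one ends. Its length is the sum of their lengths. It is a \emph{$\mathcal{B}$-trek} when its bridges lie in the class $\mathcal{B}$.

Let $\mathcal{C}$ be a nonempty class of bundles. A class $\mathcal{B}$ of modular bridges between members of $\mathcal{C}$ is \emph{compatible} with $\mathcal{C}$ when:
\begin{enumerate}
\item any two members of $\mathcal{C}$ are joined by a $\mathcal{B}$-trek,
\item $\mathcal{B}$ is closed under reversal, which exchanges the two sides of a bridge and replaces $x$ with $x^\ast$,
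\item any two fully quantum isometric members of $\mathcal{C}$ are joined by arbitrarily short $\mathcal{B}$-treks.
\end{enumerate}
The \emph{modular propinquity} $\modprop(\Omega,\Omega')$ of $\Omega,\Omega'\in\mathcal{C}$ is then the infimum of the lengths of the $\mathcal{B}$-treks from $\Omega$ to $\Omega'$.
\end{definition}

\section{Correspondences}

A \emph{correspondence} between two sets is a relation in which each element of either set is related to at least one element of the other.

\begin{definition}\label{corr-def}
Assume Hypothesis (\ref{hyp}), and let $r\geq1$ and $\varepsilon\geq0$. An \emph{$(r,\varepsilon)$-correspondence} between $\Omega$ and $\Omega'$ consists of three correspondences, all written $\sim$, between $\St(\A)$ and $\St(\A')$, between $\Lball{\Omega}$ and $\Lball{\Omega'}$, and between $\Dball{\Omega}$ and $\Dball{\Omega'}$, such that:
\begin{equation}\label{corr-eq}
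\begin{aligned}
|\varphi(a)-\varphi'(a')|&\leq\varepsilon,\\
|\varphi(ab)-\varphi'(a'b')|&\leq\varepsilon,\\
|\varphi(\inner{\omega}{\eta})-\varphi'(\inner{\omega'}{\eta'})|&\leq\varepsilon,
\end{aligned}
\end{equation}
whenever $\varphi\sim\varphi'$, $a\sim a'$, $b\sim b'$, $\omega\sim\omega'$ and $\eta\sim\eta'$.
\end{definition}

The next proposition contains all that we need to know about bridges and treks.

\begin{proposition}\label{trek-prop}
Assume Hypothesis (\ref{hyp}). Let $r\geq1$ and set:
\begin{equation*}
C_r=12r+4F(r,r,1,1)+4H(1,1).
\end{equation*}
If some modular trek from $\Omega$ to $\Omega'$ has length strictly less than $\delta$, then there is an $(r,C_r\delta)$-correspondence between $\Omega$ and $\Omega'$.
\end{proposition}

\begin{proof}
By the triangle inequality, composing the relations of an $(r,\varepsilon_1)$-correspondence with those of an $(r,\varepsilon_2)$-correspondence gives an $(r,\varepsilon_1+\varepsilon_2)$-correspondence. Since $C_r$ does not depend on the bundles, it suffices to treat a single bridge $\gamma$ with $\lambda(\gamma)<\delta$. In the notation of Definition (\ref{bridge-def}), we declare:
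\begin{align*}
\varphi\sim\varphi'&\iff\mk(\varphi,\psi\circ\pi)\leq\delta\text{ and }\mk'(\varphi',\psi\circ\pi')\leq\delta\text{ for some }\psi\in\St_1,\\
a\sim a'&\iff\bn(a,a')\leq6\delta,\\
\omega\sim\omega'&\iff\kk(\omega,\omega_j)\leq\delta\text{ and }\kk'(\omega',\omega'_j)\leq\delta\text{ for some }j\in J.
\end{align*}
As $\varsigma<\delta$, each $\varphi$ is related to some $\psi\circ\pi'$. As $\varpi<\delta$, each $\omega$ is related to some $\omega'_j$. The same holds with the sides exchanged, so the first and third relations are correspondences.

Let $\varphi\sim\varphi'$ by means of $\psi\in\St_1$. The Cauchy-Schwarz inequality gives $\psi(dx)=\psi(d)=\psi(xd)$ for all $d\in\D$. Hence, for $c\in\A$ and $c'\in\A'$:
\begin{equation*}
\psi(\pi(c))-\psi(\pi'(c'))=\psi\left(\pi(c)x-x\pi'(c')\right).
\end{equation*}
Applying Inequality (\ref{mk-eq}) on each side of the bridge, we obtain:
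\begin{equation}\label{key-eq}
|\varphi(c)-\varphi'(c')|\leq\bn(c,c')+4m\delta\quad\text{if }\widetilde{\Lip}(c)\leq m\text{ and }\widetilde{\Lip}'(c')\leq m.
\end{equation}

We now check that the second relation is a correspondence. Let $a\in\Lball{\Omega}$. As $\varrho_\flat<\delta$, there is $c'\in\sa{\A'}$ with $\Lip'(c')\leq1$ and $\bn(a,c')\leq\delta$. Every state of $\A'$ is related to a state of $\A$, so Inequality (\ref{key-eq}) gives $\|c'\|\leq r+5\delta$. Thus $a'=\frac{r}{r+5\delta}c'$ lies in $\Lball{\Omega'}$ and $\|a'-c'\|\leq5\delta$, whence $a\sim a'$. The same argument works with the sides exchanged.

Finally, let $a\sim a'$, $b\sim b'$, $\omega\sim\omega'$ and $\eta\sim\eta'$. Inequalities (\ref{corr-eq}), with $\varepsilon=C_r\delta$, follow from Inequality (\ref{key-eq}) and the following table:
\begin{equation*}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
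(c,c')&\text{bound on }\bn(c,c')&m\\ \hline
(a,a')&6\delta&1\\
(ab,a'b')&12r\delta&F(r,r,1,1)\\
(\inner{\omega}{\eta},\inner{\omega'}{\eta'})&5\delta&H(1,1)
\end{array}
\end{equation*}
The first row and the last column hold by definition. The bound in the second row comes from:
\begin{equation*}
\pi(ab)x-x\pi'(a'b')=\pi(a)\left(\pi(b)x-x\pi'(b')\right)+\left(\pi(a)x-x\pi'(a')\right)\pi'(b').
\end{equation*}
For the third row, let $\omega\sim\omega'$ by means of $j\in J$, and $\eta\sim\eta'$ by means of $l\in J$. The element:
\begin{equation*}
\inner{\omega}{\eta}-\inner{\omega_j}{\omega_l}=\inner{\omega-\omega_j}{\eta}+\inner{\eta-\omega_l}{\omega_j}^\ast
\end{equation*}
has norm at most $2\delta$, and so does its analogue in $\A'$. Therefore $\bn(\inner{\omega}{\eta},\inner{\omega'}{\eta'})\leq\varrho^\sharp+4\delta\leq5\delta$.
\end{proof}

\begin{remark}
Passing from states back to norms costs a constant factor, by Inequality (\ref{radius-eq}), and we avoid paying it at each bridge. This also bypasses a difficulty in the arXiv version of \cite{LatModular}. Its Proposition 6.7 iterates an estimate of the form $d_{j+1}\leq\sqrt2\,(d_j+K\lambda(\gamma_{j+1}))$ and retains one factor $\sqrt2$. The iteration actually produces factors up to $2^{n/2}$, where the number $n$ of bridges is not controlled. Moreover, the constant $\sqrt2$, which comes from Lemma 4.24 there, should be $2$, as an off-diagonal matrix unit shows.
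\end{remark}

\section{Distance Zero}

We first pass to the limit.

\begin{lemma}\label{limit-lemma}
Assume Hypothesis (\ref{hyp}) and let $r\geq1$. If there is an $(r,\varepsilon)$-correspondence between $\Omega$ and $\Omega'$ for every $\varepsilon>0$, then there is one for $\varepsilon=0$.
\end{lemma}

\begin{proof}
Choose an $(r,2^{-n})$-correspondence $\sim_n$ for each $n\in\N$, and a free ultrafilter $\mathcal{U}$ on $\N$. On each of the three pairs of sets, declare $u\sim u'$ when there are $u_n\sim_n u'_n$ with $u=\lim_{\mathcal{U}}u_n$ and $u'=\lim_{\mathcal{U}}u'_n$. Limits are weak* for states and in norm otherwise.

All six sets are compact. Given $u$, we may therefore choose $u'_n$ with $u\sim_n u'_n$ and obtain $u\sim\lim_{\mathcal{U}}u'_n$. By symmetry, the three relations are correspondences. The functions $\varphi(a)$, $\varphi(ab)$ and $\varphi(\inner{\omega}{\eta})$ are jointly continuous in their arguments, because states have norm $1$. Taking limits along $\mathcal{U}$ thus gives Inequalities (\ref{corr-eq}) with $\varepsilon=0$.
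\end{proof}

We next read off the isomorphisms.

\begin{proposition}\label{exact-prop}
Assume Hypothesis (\ref{hyp}) and let $r\geq\max\{1,\diam(\Omega),\diam(\Omega')\}$. If there is an $(r,0)$-correspondence between $\Omega$ and $\Omega'$, then there is a full quantum isometry from $\Omega$ to $\Omega'$.
\end{proposition}

\begin{proof}
Let $Z=\{(\varphi,\varphi'):\varphi\sim\varphi'\}$. Define linear maps $e:\A\to\ell^\infty(Z)$ and $e':\A'\to\ell^\infty(Z)$ by:
\begin{equation*}
e(c)(\varphi,\varphi')=\varphi(c),\qquad e'(c')(\varphi,\varphi')=\varphi'(c').
\end{equation*}
Both preserve the unit and the involution. Every state of either algebra occurs in $Z$, so both maps are bounded and bounded below, by Inequality (\ref{radius-eq}). By Lemma (\ref{ball-lemma}), their ranges are the closed spans of $e(\Lball{\Omega})$ and $e'(\Lball{\Omega'})$. These two sets are equal, by the first line of (\ref{corr-eq}). Hence $\theta=(e')^{-1}\circ e$ is a bounded linear bijection from $\A$ onto $\A'$ which preserves the unit and the involution. The three lines of (\ref{corr-eq}) now say that, for related elements:
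\begin{equation}\label{theta-eq}
\theta(a)=a',\qquad\theta(ab)=a'b',\qquad\theta(\inner{\omega}{\eta})=\inner{\omega'}{\eta'}.
\end{equation}

The first two identities give $\theta(ab)=\theta(a)\theta(b)$ for all $a,b\in\Lball{\Omega}$, and then for all $a,b\in\A$ by bilinearity and continuity. So $\theta$ is a *-isomorphism. It maps $\Lball{\Omega}+\R1$ onto $\Lball{\Omega'}+\R1$, and these are the unit balls of $\Lip$ and $\Lip'$ by Lemma (\ref{ball-lemma}). A seminorm is determined by its unit ball, so $\Lip'\circ\theta=\Lip$.

Let $\mathscr{R}\subseteq\M\oplus\M'$ be the complex span of the pairs $(c\omega,\theta(c)\omega')$ with $c\in\A$ and $\omega\sim\omega'$. Since $\theta$ is a *-morphism, the third identity in (\ref{theta-eq}) gives:
\begin{equation*}
\inner{\xi'}{\zeta'}=\theta(\inner{\xi}{\zeta})\quad\text{for all }(\xi,\xi'),(\zeta,\zeta')\in\mathscr{R}.
\end{equation*}
In particular $\|\xi'\|=\|\xi\|$, so $\mathscr{R}$ is the graph of a linear isometry. Its domain and its range contain the dense subspaces $\dom(\CDN)$ and $\dom(\CDN')$, so it extends to a linear isometry $\Theta$ from $\M$ onto $\M'$. Equations (\ref{morphism-eq}) hold on the domain of $\mathscr{R}$, hence on $\M$ by continuity. Last, $\Theta(\omega)=\omega'$ whenever $\omega\sim\omega'$. Thus $\Theta$ maps $\Dball{\Omega}$ onto $\Dball{\Omega'}$, and $\CDN'\circ\Theta=\CDN$.
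\end{proof}

Latr\'emoli\`ere's theorem follows.

\begin{theorem}[{\cite[Theorem 6.11]{LatModular}}]\label{main-thm}
Let $\mathcal{C}$ be a nonempty class of metrized quantum vector bundles for the triple $(F,G,H)$, and let $\mathcal{B}$ be any class of modular bridges compatible with $\mathcal{C}$. For all $\Omega,\Omega'\in\mathcal{C}$, we have $\modprop(\Omega,\Omega')=0$ if and only if there is a full quantum isometry from $\Omega$ to $\Omega'$.
\end{theorem}

\begin{proof}
A full quantum isometry gives distance zero by Condition (3) of Definition (\ref{propinquity-def}). Conversely, suppose that $\modprop(\Omega,\Omega')=0$, and let $r=\max\{1,\diam(\Omega),\diam(\Omega')\}$. Proposition (\ref{trek-prop}) provides an $(r,\varepsilon)$-correspondence for every $\varepsilon>0$. Lemma (\ref{limit-lemma}) then provides one for $\varepsilon=0$, and Proposition (\ref{exact-prop}) turns it into a full quantum isometry.
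\end{proof}

\section{Modular Tunnels}

Our argument used neither Condition (3) of Definition (\ref{bundle-def}), whose redundancy was observed in \cite{LatDualModular}, nor the injectivity of $\pi$ and $\pi'$ in Definition (\ref{bridge-def}). We drop both requirements in this section. The tunnels of \cite{LatDualModular} then become treks with two bridges.

A \emph{modular tunnel} between bundles $\Omega_1$ and $\Omega_2$ is a third bundle $\Omega$ together with, for $i\in\{1,2\}$, a surjective unital *-morphism $\pi_i:\A\to\A_i$ and a surjective linear map $\Pi_i:\M\to\M_i$. Each pair $(\pi_i,\Pi_i)$ must satisfy Equations (\ref{morphism-eq}), and $\Lip_i$ and $\CDN_i$ must be the quotients of $\Lip$ and $\CDN$ by these maps. The \emph{extent} of the tunnel is:
\begin{equation*}
\chi=\max_{i\in\{1,2\}}\Haus_{\mk}\left(\St(\A),\St(\A_i)\circ\pi_i\right).
\end{equation*}
The dual modular propinquity is an infimum of such extents, with $F$ and $H$ fixed. Its coincidence property therefore follows from the next statement.

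\begin{corollary}[\cite{LatDualModular}]
If two bundles $\Omega_1$ and $\Omega_2$ are joined by modular tunnels of arbitrarily small extent, then they are fully quantum isometric.
\end{corollary}

\begin{proof}
Given a tunnel of extent $\chi$, consider the bridge from $\Omega$ to $\Omega_i$ defined by:
\begin{equation*}
\gamma_i=\left(\A_i,1,\pi_i,\mathrm{id},(\omega)_{\omega\in\Dball{\Omega}},(\Pi_i(\omega))_{\omega\in\Dball{\Omega}}\right).
\end{equation*}
Its height is at most $\chi$ and its modular reach is $0$. By the quotient conditions, $\pi_i$ and $\Pi_i$ map the unit balls of $\Lip$ and $\CDN$ onto norm dense subsets of the unit balls of $\Lip_i$ and $\CDN_i$. So its basic reach and its imprint are $0$ as well. The reverse of $\gamma_1$, followed by $\gamma_2$, is thus a trek from $\Omega_1$ to $\Omega_2$ of length at most $2\chi$. We conclude as in the proof of Theorem (\ref{main-thm}).
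\end{proof}

\begin{thebibliography}{99}

\bibitem{BBI}
D.~Burago, Y.~Burago, and S.~Ivanov, \emph{A course in metric geometry}, Graduate Studies in Mathematics, vol.~33, American Mathematical Society, 2001.

\bibitem{Connes}
A.~Connes, \emph{Compact metric spaces, Fredholm modules and hyperfiniteness}, Ergodic Theory Dynam. Systems \textbf{9} (1989), no.~2, 207--220.

\bibitem{Hanson}
J.~Hanson, \emph{Approximate isomorphism of metric structures} (2020), arXiv:2011.00588.

\bibitem{Kadison}
R.~V. Kadison, \emph{A representation theory for commutative topological algebra}, Mem. Amer. Math. Soc. \textbf{7} (1951).

\bibitem{LatDual}
F.~Latr\'emoli\`ere, \emph{The dual Gromov-Hausdorff propinquity}, J. Math. Pures Appl. \textbf{103} (2015), no.~2, 303--351, arXiv:1311.0104.

\bibitem{LatQuantum}
F.~Latr\'emoli\`ere, \emph{The quantum Gromov-Hausdorff propinquity}, Trans. Amer. Math. Soc. \textbf{368} (2016), no.~1, 365--411, arXiv:1302.4058.

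\bibitem{LatModular}
F.~Latr\'emoli\`ere, \emph{The modular Gromov-Hausdorff propinquity}, Dissertationes Math. \textbf{544} (2019), arXiv:1608.04881. Our numbering and comments refer to the arXiv version.

\bibitem{LatDualModular}
F.~Latr\'emoli\`ere, \emph{The dual modular Gromov-Hausdorff propinquity and completeness}, J. Noncommut. Geom. \textbf{15} (2021), no.~1, 347--398, arXiv:1811.04534.

\bibitem{LatProper}
F.~Latr\'emoli\`ere, \emph{The quantum Gromov-Hausdorff hypertopology on the class of pointed proper quantum metric spaces} (2025), arXiv:2512.03573.

\bibitem{Li}
H.~Li, \emph{$C^\ast$-algebraic quantum Gromov-Hausdorff distance} (2003), arXiv:math/0312003.

\bibitem{Murphy}
G.~J. Murphy, \emph{Positive definite kernels and Hilbert $C^\ast$-modules}, Proc. Edinburgh Math. Soc. \textbf{40} (1997), 367--374.

\bibitem{Rieffel98}
M.~A. Rieffel, \emph{Metrics on states from actions of compact groups}, Doc. Math. \textbf{3} (1998), 215--229, arXiv:math/9807084.

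\bibitem{Rieffel04}
M.~A. Rieffel, \emph{Gromov-Hausdorff distance for quantum metric spaces}, Mem. Amer. Math. Soc. \textbf{168} (2004), no.~796, arXiv:math/0011063.

\end{thebibliography}

\end{document}
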